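\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title[Inverse curvature flow without convexity]{Inverse Hessian Curvature Flow in Minkowski Space: Entire Hypersurfaces without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inverse $\sigma_k$ curvature flow, $1\le k\le n$, of entire spacelike hypersurfaces in Minkowski space which are only $k$-convex. Suppose that the support function is bounded and that the Lorentzian distance to the origin has positive continuous boundary values at infinity. We prove that the flow exists for all time, becomes strictly convex in finite time, and converges after rescaling to the self-shrinker with the same boundary values. No subsolution condition and no curvature bound is imposed. The main tool is a three-point maximum principle, which gives a H\"older estimate for the normal of a $k$-convex hypersurface from upper and lower bounds for $\sigma_k$. We also show that long-time existence fails for every inverse quotient flow with speed $(\sigma_l/\sigma_k)^{1/(k-l)}$, $1\le l<k$.
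\end{abstract}

\maketitle

\section{Introduction}

Let $\R^{n,1}$, $n\ge2$, be Minkowski space, and let $\H^n\subset\R^{n,1}$ be the future unit hyperboloid, with metric $g$, connection $\nabla$ and compactification $\overline{\H}{}^n=\H^n\cup\mathbb S^{n-1}$. A function $r$ on $\H^n$ which is bounded between positive constants and satisfies $|\nabla\log r|<1$ defines an entire spacelike hypersurface
\[
M=\{X=r(z)z : z\in\H^n\}
\]
asymptotic to the light cone. We write $\nu$ for its future unit normal and $\kappa=(\kappa_1,\dots,\kappa_n)$ for its principal curvatures. It is called \emph{$k$-convex} if $\kappa$ lies everywhere in the cone $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. This is the natural class for the inverse $\sigma_k$ curvature flow
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=-\frac{\nu}{\sigma_k^{1/k}(\kappa)} .
\end{equation}
Put $\gamma=\binom nk^{-1/k}$. The family $e^{-\gamma t}S$ moves by \eqref{flow} exactly when $S$ is a \emph{self-shrinker}, that is,
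\begin{equation}\label{shrinker}
\sigma_k^{1/k}(\kappa)=-\frac{1}{\gamma\langle X,\nu\rangle}.
\end{equation}

In Euclidean space, Gerhardt \cite{G90} and Urbas \cite{U90} proved that the corresponding flow takes every closed star-shaped $k$-convex hypersurface to a round sphere after rescaling. Convexity plays no role in their theorem. For noncompact convex hypersurfaces, the inverse mean curvature flow was studied by Daskalopoulos--Huisken \cite{DH} and Choi--Daskalopoulos \cite{CD}.

In Lorentzian manifolds, Gerhardt \cite{G08} treated the inverse mean curvature flow of closed hypersurfaces. Fully nonlinear flows in Minkowski space have been studied mainly for convex hypersurfaces; see Andrews--Chen--Fang--McCoy \cite{ACFM} and Wang--Xiao \cite{WX1,WX2}. Li, Wang and Yin introduced the flow \eqref{flow}, first for cocompact hypersurfaces \cite{LWY1} and then for entire ones \cite{LWY2}. In \cite{LWY2} they showed that each negative $\varphi\in C^0(\mathbb S^{n-1})$ is the boundary value of the support function of a unique strictly convex self-shrinker $S_\varphi$. They also proved convergence of the rescaled flow to $S_\varphi$ under three hypotheses: the initial hypersurface is strictly convex, it is a strict subsolution of the self-shrinker equation near infinity, and its $\sigma_k$ curvature has a positive lower bound. Their proof works with the Gauss map, so convexity is needed from the start.

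Without convexity, the main obstacle is the curvature estimate. Because of the sign in the Gauss equation, the evolution of the largest principal curvature contains a bad quadratic term. A term of the same kind appears in the prescribed curvature equation $\sigma_k(\kappa)=\psi(X,\nu)$. It was overcome for convex solutions and for $k=2$ by Guan--Ren--Wang \cite{GRW}, and for $k=2$ in Minkowski space by Urbas \cite{U03}. For recent progress on $k$-convex solutions of that equation, see Yan \cite{Yan} and Yang \cite{Yang}. We take a different route and use none of these estimates.

Our first result is the counterpart of the Gerhardt--Urbas theorem for entire hypersurfaces in Minkowski space. By a \emph{solution} of \eqref{flow} we mean a family of entire spacelike graphs which is continuous for $t\ge0$, and is smooth, $k$-convex and moves with normal velocity \eqref{flow} for $t>0$.

\begin{theorem}\label{main}
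Let $1\le k\le n$, and let $M_0=\{r_0(z)z\}$ be a smooth spacelike $k$-convex hypersurface. Assume that
\begin{itemize}
\item[(A1)] $r_0$ extends to a positive continuous function on $\overline{\H}{}^n$, with boundary value $-\varphi$;
\item[(A2)] the support function $\langle X,\nu\rangle$ of $M_0$ is bounded.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item The flow \eqref{flow} has a solution $M_t=\{r(z,t)z\}$, $0\le t<\infty$, starting from $M_0$. It is the only solution inside the light cone.
\item As $t\to\infty$, $e^{\gamma t}r(\cdot,t)$ converges to the radial function of $S_\varphi$ in the norm of $C^m(\H^n)$, for every $m$.
\item For all large $t$, the principal curvatures of $e^{\gamma t}M_t$ lie between two fixed positive constants. In particular, $M_t$ becomes strictly convex in finite time.
\end{enumerate}
\end{theorem}

\begin{remark}
If $M_0$ is convex and its support function has a negative continuous boundary value, then (A1) and (A2) hold automatically (Lemma \ref{radial}). So Theorem \ref{main} removes all three hypotheses of the convergence theorem in \cite{LWY2}. It also replaces local convergence by convergence on the whole of $\H^n$. The curvatures of $M_0$ may be unbounded and may approach $\partial\Gamma_k$ at infinity. Accordingly, at $t=0$ we assert only continuity, in the form $|\log r(\cdot,t)-\log r_0|\le C\sqrt t$ for $t\le1$. Condition (A2) is a uniform star-shapedness, and we do not know whether it can be dropped.
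\end{remark}

The proof rests on an estimate which involves no derivative of $\sigma_k$. We call a radial graph \emph{cocompact} if it is invariant under a torsion-free cocompact lattice of $SO^+(n,1)$.

\begin{theorem}\label{holder}
Let $M=\{r(z)z\}$ be a smooth cocompact spacelike $k$-convex hypersurface with
\[
K^{-1}\le r\le K,\qquad -\langle X,\nu\rangle\le Kr,\qquad K^{-1}\le\sigma_k^{1/k}(\kappa)\le K .
\]
Then $\|\log r\|_{C^{1,\alpha}(\H^n)}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $n,k,K$.
\end{theorem}

This is a $k$-convex analogue of Caffarelli's $C^{1,\alpha}$ estimate for the Monge--Amp\`ere equation with bounded right-hand side \cite{Caf}. We prove it by maximizing the turning angle of triples of points on $M$. Maximum principles in several points go back to Korevaar \cite{Kor} and Ishii--Lions \cite{IL}, and were applied to fully nonlinear flows in \cite{ALM}. Once the normal has a modulus of continuity, the curvature estimate needs only the concavity of $\sigma_k^{1/k}$. The idea of passing from regularity of the normal to curvature bounds is found in Urbas \cite{U00}.

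Li, Wang and Yin showed that the flow with speed $\sigma_{n-1}/\sigma_n$ can become singular, and left the other quotients open. Our last result settles this question for the flows. It shows that Theorem \ref{main} extends to no other Hessian quotient.

\begin{theorem}\label{counter}
Let $1\le l<k\le n$. There is a smooth entire spacelike strictly convex hypersurface, equal to a hyperboloid outside a compact set, for which the flow
\begin{equation}\label{quot}
\frac{\partial X}{\partial t}=-\Big(\frac{\sigma_l}{\sigma_k}(\kappa)\Big)^{\frac1{k-l}}\nu
\end{equation}
develops an infinite principal curvature in finite time.
\end{theorem}

The paper is organized as follows. Section \ref{sec:pre} collects formulas and a comparison principle. Theorem \ref{holder} is proved in Section \ref{sec:holder}. Section \ref{sec:est} contains the a priori estimates for the flow. In Section \ref{sec:exist} we approximate $M_0$ by cocompact hypersurfaces and construct the entire solution. Section \ref{sec:conv} completes the proof of Theorem \ref{main}, and Section \ref{sec:counter} proves Theorem \ref{counter}.

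\section{Preliminaries}\label{sec:pre}

\subsection{The curvature function}

Let $f=\sigma_k^{1/k}$, regarded as a function of $\kappa$ or of a symmetric matrix. It is increasing, concave and homogeneous of degree one on $\Gamma_k$. We order $\kappa_1\ge\dots\ge\kappa_n$ and put
\[
f^i=\frac{\partial f}{\partial\kappa_i},\qquad \cT=\sum_if^i,\qquad \cR=\sum_if^i\kappa_i^2 .
\]
The standard inequalities $\cT\ge1$ and $f^1\kappa_1\ge f/n$ (see \cite{Wang}) give
\begin{equation}\label{R}
\cR\ge f\kappa_1/n\ge\gamma f^2/n .
\end{equation}
Suppose $\kappa_j\le0$. Then $\partial\sigma_k/\partial\kappa_j\ge\sigma_{k-1}$, so $f^j\ge\cT/n$. Also $\sum_{i\ne j}f^i\kappa_i\ge f^j|\kappa_j|$, so the Cauchy--Schwarz inequality gives $\sum_{i\neq j}f^i\kappa_i^2\ge(f^j\kappa_j)^2/\cT$. Hence
\begin{equation}\label{neg}
f^j\ge\cT/n,\qquad \cR\ge(1+1/n)f^j\kappa_j^2\qquad\text{if }\kappa_j\le0 .
\end{equation}

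Let $A$ be a symmetric form, $e$ a unit vector and $E=e^\perp$. Then
\begin{equation}\label{rank1}
\sigma_l(A+\lambda e\otimes e)=\sigma_l(A)+\lambda\,\sigma_{l-1}(A|_E).
\end{equation}
If $A\in\Gamma_k$, then $A|_E\in\Gamma_{k-1}$. Moreover $A(e,e)\oplus A|_E$ is the average of $A$ and its reflection in $E$. By concavity,
\begin{equation}\label{block}
A(e,e)\oplus A|_E\in\Gamma_k,\qquad f\big(A(e,e)\oplus A|_E\big)\ge f(A).
\end{equation}

\subsection{Radial graphs}

Put $u=\log r$, $W=\sqrt{1-|\nabla u|^2}$ and $g_u=g-du\otimes du$. The induced metric of $M$ is $r^2g_u$, and
\[
\nu=\frac{z+\nabla u}{W},\qquad h=\frac rW(g_u+\nabla^2u),\qquad s:=-\langle X,\nu\rangle=\frac rW .
\]
We call $\omega=s/r=1/W$ the \emph{tilt}. The flow \eqref{flow} becomes
\begin{equation}\label{scalar}
u_t=-\frac1{fs}=-\frac{W^2}{f(I+g_u^{-1}\nabla^2u)} .
\end{equation}
This equation is parabolic and concave in $\nabla^2u$. It is invariant under adding a constant to $u$.

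\subsection{Evolution equations}

Subscripts denote covariant derivatives on $M_t$ in an orthonormal frame $e_i$ of principal directions. Let $\cL\psi=f^2\partial_t\psi-\sum f^i\psi_{ii}$. From $X_{ij}=h_{ij}\nu$, $\nu_i=\kappa_ie_i$ and the Codazzi and Gauss equations one obtains
\begin{gather}
\cL X=-2f\nu,\qquad \cL r^2=2\cT-4fs,\label{ev1}\\
\cL\nu=-\cR\nu,\qquad \cL s=-\cR s,\qquad \cL(1/f)=-\cR/f,\label{ev2}\\
\cL h^1_1\le f^{pq,lm}h_{pq1}h_{lm1}+2f\kappa_1^2-\cR\kappa_1 .\label{ev3}
\end{gather}
We use repeatedly that $\cL\log\psi=\cL\psi/\psi+\sum f^i(\log\psi)_i^2$.

\subsection{Comparison principle}

\begin{lemma}\label{comp}
Let $U,U'$ be the height functions over $\R^n$ of two solutions on $[0,T]$. Suppose that $U\le U'$ at $t=0$, and that $\limsup_{|x|\to\infty}(U-U')\le0$ uniformly in $t$. Then $U\le U'$.
\end{lemma}

\begin{proof}
Otherwise $U-U'-\delta t$ has a positive maximum at a positive time, for some $\delta>0$. There $DU=DU'$ and $D^2U\le D^2U'$. Since $U_t=-\sqrt{1-|DU|^2}/f$, we get $U_t\le U'_t$, a contradiction.
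\end{proof}

A solution inside the light cone with bounded $r_0$ satisfies $|x|<U\le\sqrt{C+|x|^2}$. So two such solutions with ordered initial data stay ordered. This proves the uniqueness in Theorem \ref{main}. Comparison with hyperboloids gives
\begin{equation}\label{C0}
\inf r_0\le e^{\gamma t}r\le\sup r_0 .
\end{equation}

\subsection{Self-shrinkers}

We use the following result of \cite[Theorem 1.1]{LWY2}. The last assertion follows from the comparison principle in \cite[Section 2]{LWY2}, since negative constants are solutions.

\begin{theorem}[Li--Wang--Yin]\label{LWY}
For every negative $\varphi\in C^0(\mathbb S^{n-1})$, equation \eqref{shrinker} has a smooth entire spacelike strictly convex solution $S_\varphi$ whose support function $v$, as a function of the normal, lies in $C^\infty(\H^n)\cap C^0(\overline{\H}{}^n)$ and equals $\varphi$ on $\mathbb S^{n-1}$. It satisfies $\min\varphi\le v\le\max\varphi$.
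\end{theorem}

\begin{lemma}\label{radial}
Let $M$ be an entire convex spacelike hypersurface whose support function $v$ is negative and continuous on $\overline{\H}{}^n$. Then $M$ is a radial graph with $\min|v|\le r\le\max|v|$, and $r$ extends continuously by $-v$ on $\mathbb S^{n-1}$.
\end{lemma}

\begin{proof}
The future of $M$ is $\{X:\langle X,y\rangle\le v(y)\text{ for all }y\in\H^n\}$. Hence $r(z)=\sup_y|v(y)|/\cosh d(y,z)$. Therefore $|v(z)|\le r(z)\le\sup_{B_R(z)}|v|$, where $\cosh R=\max|v|/\min|v|$. As $z$ tends to an ideal point, the ball $B_R(z)$ shrinks to that point.
\end{proof}

\section{H\"older estimate for the normal}\label{sec:holder}

In this section $M$ is as in Theorem \ref{holder}. The constants $c,C$ depend only on $n,k,K$, and in particular not on the exponent $\alpha$ chosen below. For a spacelike vector $V$ we write $|V|=\langle V,V\rangle^{1/2}$.

Let $X,Z\in M$ lie over points of $\H^n$ at distance $d$. Since $|\nabla u|\le1-c$,
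\[
|X-Z|^2=2r_Xr_Z\big(\cosh d-\cosh(u_X-u_Z)\big)\ge cd^2 .
\]
Apply a Lorentz transformation which puts $Z$ on the vertical axis. Then all points of $M$ with $|X-Z|\le1$ lie over a ball in $\R^n$ of radius $C$. Over this ball $M$ is the graph of a function $U$ with
\begin{equation}\label{slope}
|DU|\le1-c .
\end{equation}

\subsection{The turning angle}

For distinct $X,Z,Y\in M$ put
\[
a=|X-Z|,\quad b=|Y-Z|,\quad \ell=|X-Y|,\quad p=\frac{X-Z}a,\quad q=\frac{Y-Z}b .
\]
We call the triple \emph{bent} if $p+q$ is timelike and future directed. Its \emph{turning angle} $\vartheta>0$ is then defined by $\cosh\vartheta=-\langle p,q\rangle$. We have $\ell^2=a^2+b^2+2ab\cosh\vartheta$, so $a+b\le\ell$. By \eqref{slope}, $\vartheta\le\vartheta_0=\vartheta_0(n,k,K)$ whenever $\ell\le1$.

A bent triple spans a timelike plane $\Pi$. In orthonormal coordinates on $\Pi$ let
\[
\bt(\theta)=(\cosh\theta,\sinh\theta),\qquad \bn(\theta)=(\sinh\theta,\cosh\theta).
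\]
We may write
\[
Z-X=a\,\bt(\theta_1),\qquad Y-Z=b\,\bt(\theta_2),\qquad Y-X=\ell\,\bt(\theta_3),
\]
where $\theta_1\le\theta_3\le\theta_2$ and $\vartheta=\theta_2-\theta_1$. The section $M\cap\Pi$ is a smooth spacelike curve. By \eqref{slope}, for $\ell\le1$ the angles of its tangents at $X,Z,Y$ differ from the $\theta_i$ by at most $C$.

If a vector $\rho\,\bt(\theta)$ moves with constant velocity $\bt(\theta')$, then
\begin{equation}\label{var}
\begin{aligned}
\dot\theta&=\frac{\sinh(\theta'-\theta)}{\rho},&\qquad \dot\rho&=\cosh(\theta'-\theta),\\
\ddot\theta&=-\frac{\sinh2(\theta'-\theta)}{\rho^2},&\qquad \ddot\rho&=-\frac{\sinh^2(\theta'-\theta)}{\rho}.
\end{aligned}
\end{equation}
If it moves with velocity $\bn(\theta')$, then $\dot\theta=\cosh(\theta'-\theta)/\rho$ and $\dot\rho=\sinh(\theta'-\theta)$.

\begin{lemma}\label{three}
There are $\alpha\in(0,1)$ and $L_0$, depending only on $n,k,K$, such that $\vartheta\le L_0\ell^\alpha$ for all bent triples with $\ell\le1$.
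\end{lemma}

\begin{proof}
Let $\alpha$ be small, and let $L$ be the supremum of $\vartheta/\ell^\alpha$ over these triples. We may assume $L>2\vartheta_0$. Put
\[
\Theta(X,Z,Y)=\vartheta-L\ell^\alpha .
\]

\textbf{Step 1: the supremum is attained.} We have $2\sinh(\vartheta/2)\le-\langle p+q,\nu_Z\rangle$. Since $M$ is smooth and cocompact, the right side is at most $C_M\ell$, where $C_M$ depends on $M$. So $L$ is finite. Along a maximizing sequence, $\ell$ stays away from $0$, and it stays away from $1$ because $L>2\vartheta_0$. By cocompactness we may assume that the triples converge. We must exclude that $Z$ and $X$ have the same limit; the case of $Z$ and $Y$ is symmetric.

In that case $p$ converges to a unit tangent vector at $X$. Let $\Pi$ be the plane through $X$ spanned by the limits of $p$ and $q$. Parametrize $M\cap\Pi$ by arc length as $\beta(\tau)$, with $\beta(0)=X$ and $\beta'(0)=-p$, and let $\varkappa$ be its curvature at $X$. The function $\Theta(\beta(\tau_1),\beta(\tau_2),Y)$ is nonpositive for $\tau_1<\tau_2$ near $0$. It extends smoothly to $\tau_1=\tau_2=0$, where it vanishes. The chord from $\beta(\tau_1)$ to $\beta(\tau_2)$ has angle $\theta_1+\varkappa(\tau_1+\tau_2)/2$ to first order. Increasing $\tau_2$ and decreasing $\tau_1$, we obtain from \eqref{var}
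\[
\frac{\sinh\vartheta}{\ell}-\frac\varkappa2\le0,\qquad \frac\varkappa2-\frac{\alpha\vartheta\cosh\vartheta}{\ell}\le0 .
\]
Thus $\tanh\vartheta\le\alpha\vartheta$, which is false if $\alpha<\tanh\vartheta_0/\vartheta_0$.

So $\Theta$ attains the local maximum $0$ at a bent triple of distinct points. Let $\bt_P=\bt(\theta_P)$ be the tangent of $M\cap\Pi$ at $P\in\{X,Z,Y\}$, and let $E=\Pi^\perp$. Near this triple, $\Theta$ is a smooth function of three points of $\R^{n,1}$, invariant under isometries. In particular it is invariant under the reflection in $\Pi$. Hence its three partial differentials vanish on $E$.

\textbf{Step 2: the outer points.} The derivative of $\Theta$ in $Y$ along $\bt_Y$ vanishes. By \eqref{var},
\begin{equation}\label{firstY}
\frac{\sinh(\theta_Y-\theta_2)}b=\frac{\alpha\vartheta}\ell\cosh(\theta_Y-\theta_3).
\end{equation}
The derivative along $\bn(\theta_Y)$ is
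\[
\mu_Y=\frac{\cosh(\theta_Y-\theta_2)}b-\frac{\alpha\vartheta}\ell\sinh(\theta_Y-\theta_3).
\]
Since $b\le\ell$, for small $\alpha$ we have $1/(2b)\le\mu_Y\le C/b$. Thus the differential of $\Theta$ in $Y$ is nonzero. It vanishes on $T_YM$ and on $E$, so
\[
T_YM=\R\bt_Y\oplus E,\qquad \nu_Y=\bn(\theta_Y).
\]
By \eqref{var} and \eqref{firstY}, the second derivative of $\Theta$ along the straight line $Y+\tau\bt_Y$ has absolute value at most $C\alpha\vartheta/(b\ell)$. The second derivative along $M\cap\Pi$ is this number plus $\mu_Yh^Y(\bt_Y,\bt_Y)$, and it is nonpositive. The same reasoning applies at $X$. Therefore
\begin{equation}\label{outer}
h^X(\bt_X,\bt_X)\le\frac{C\alpha\vartheta}\ell,\qquad h^Y(\bt_Y,\bt_Y)\le\frac{C\alpha\vartheta}\ell,
\end{equation}
and the derivative $\mu_X$ of $\Theta$ along $\nu_X$ satisfies $1/(2a)\le\mu_X\le C/a$.

\textbf{Step 3: the middle point.} Put $x=\theta_Z-\theta_1$ and $y=\theta_2-\theta_Z$, so that $x+y=\vartheta$. The length $\ell$ does not depend on $Z$. The first order condition at $Z$ reads $\sinh x/a=\sinh y/b$. Call this common value $\lambda/2$. Then $x,y>0$ and
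\begin{equation}\label{lambda}
\lambda=\frac{2(\sinh x+\sinh y)}{a+b}\ge\frac{2\vartheta}\ell\ge2L .
\end{equation}
The derivative of $\Theta$ along $\bn(\theta_Z)$ is $-\mu_Z$, where $\mu_Z=\cosh x/a+\cosh y/b$. As before, $T_ZM=\R\bt_Z\oplus E$. By \eqref{var}, the second derivative of $\Theta$ along $Z+\tau\bt_Z$ is
\[
\frac{\sinh2x}{a^2}+\frac{\sinh2y}{b^2}=\lambda\mu_Z .
\]

Now let $\xi\in E$ and $\tau\in\R$. Move $X,Z,Y$ along geodesics of $M$ with velocities $\xi$, $\xi+\tau\bt_Z$, $\xi$. Since $\Theta$ is translation invariant, its ambient Hessian takes the same value on $(\xi,\xi+\tau\bt_Z,\xi)$ as on $(0,\tau\bt_Z,0)$. So the second order condition is
\[
\tau^2\lambda\mu_Z+\mu_Xh^X(\xi,\xi)+\mu_Yh^Y(\xi,\xi)-\mu_Zh^Z(\xi+\tau\bt_Z,\xi+\tau\bt_Z)\le0 .
\]
In other words,
\begin{equation}\label{middle}
h^Z\ge\lambda\oplus B,\qquad B=\frac{\mu_X}{\mu_Z}h^X|_E+\frac{\mu_Y}{\mu_Z}h^Y|_E .
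\end{equation}

\textbf{Step 4: comparison of the three points.} Let
\[
\bar\kappa=\frac{\mu_X}{\mu_Z}h^X(\bt_X,\bt_X)+\frac{\mu_Y}{\mu_Z}h^Y(\bt_Y,\bt_Y).
\]
We have $c\le(\mu_X+\mu_Y)/\mu_Z\le C$. By \eqref{block}, concavity and the lower bound for $f$, it follows that $\bar\kappa\oplus B\in\Gamma_k$ and
\begin{equation}\label{lower}
\bar\kappa\,\sigma_{k-1}(B)+\sigma_k(B)=\sigma_k(\bar\kappa\oplus B)\ge c .
\end{equation}
By \eqref{outer} and \eqref{lambda}, $\bar\kappa\le C\alpha\lambda\le\lambda/2$ for small $\alpha$. So \eqref{middle} and \eqref{rank1} give
\begin{equation}\label{upper}
K^k\ge\sigma_k(h^Z)\ge\sigma_k(\bar\kappa\oplus B)+(\lambda-\bar\kappa)\sigma_{k-1}(B)\ge\frac\lambda2\sigma_{k-1}(B).
\end{equation}
If $k=1$, this bounds $\lambda$. If $k\ge2$, then $B\in\Gamma_{k-1}$, and Maclaurin's inequality gives $\sigma_k(B)\le C\sigma_{k-1}(B)^{k/(k-1)}$. Inserting \eqref{upper} in \eqref{lower}, we find
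\[
c\le C\alpha+C\lambda^{-k/(k-1)} .
\]
We fix $\alpha$ so small that $C\alpha\le c/2$. Then $\lambda\le C$, and \eqref{lambda} bounds $L$.
\end{proof}

\subsection{Proof of Theorem \ref{holder}}

Let $Z,Y\in M$ be close, and suppose that $Y$ lies in the future of the tangent plane at $Z$. Write $q=\cosh\vartheta\,\bt+\sinh\vartheta\,\nu_Z$ with a unit vector $\bt\in T_ZM$. Let $X$ tend to $Z$ so that $p\to-\bt$. Lemma \ref{three} gives $\vartheta\le L_0|Y-Z|^\alpha$. In the coordinates of \eqref{slope} this implies
\begin{equation}\label{oneside}
U(y)\le U(x)+DU(x)\cdot(y-x)+C|y-x|^{1+\alpha}
\end{equation}
for all $x,y$ in a ball of fixed radius.

It remains to prove the opposite inequality. Fix $x$ and a small $\rho$. By \eqref{oneside},
\[
\psi(y)=U(x)+DU(x)\cdot(y-x)+C\rho^{1+\alpha}-U(y)
\]
is nonnegative in $B_{4\rho}(x)$. Since $\sigma_1>0$ on $M$, it satisfies $a^{ij}\psi_{ij}\le0$ with coefficients which are uniformly elliptic by \eqref{slope}. The weak Harnack inequality \cite[Theorem 9.22]{GT} gives, for some $\varepsilon=\varepsilon(n,k,K)>0$,
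\[
\Big(\rho^{-n}\int_{B_{2\rho}(x)}\psi^\varepsilon\Big)^{1/\varepsilon}\le C\psi(x)\le C\rho^{1+\alpha}.
\]
Let $y_0\in B_\rho(x)$. By \eqref{oneside} at $y_0$, we have $\psi\ge\psi(y_0)-C\rho^{1+\alpha}$ on the half of $B_\rho(y_0)$ where $D\psi(y_0)\cdot(y-y_0)\ge0$. Hence $\psi(y_0)\le C\rho^{1+\alpha}$. So $U$ differs from its tangent plane at $x$ by at most $C\rho^{1+\alpha}$ on $B_\rho(x)$. This is the $C^{1,\alpha}$ estimate. \qed

\section{A priori estimates for the flow}\label{sec:est}

In this section $M_t$ is a cocompact solution which is smooth up to the initial time. All constants are independent of the lattice.

\subsection{\texorpdfstring{$C^1$}{C1} estimates}

We exploit a negative principal curvature at the maximum point, as in Bartnik \cite{Bar} and Bayard \cite{Bay}.

\begin{lemma}\label{tilt}
Suppose that $K^{-1}\le e^{\gamma t}r\le K$ on $[t_0,t_1]$ and that $\omega\le K$ at $t=t_0$. Then $\omega\le C(n,k,K,t_1)$ on $[t_0,t_1]$. If moreover $fr\le K$, then $\omega\le C(n,k,K)$.
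\end{lemma}

\begin{proof}
Let $\Psi=\log s+2n\log r^2+\mu t$. We take $\mu=0$ for the first assertion and $\mu=(4n+1)\gamma$ for the second. In both cases it suffices to bound $\omega$ at a maximum point of $\Psi$ with $t>t_0$.

Put $X_i=\langle X,e_i\rangle$, so that $\sum X_i^2=s^2-r^2$, $s_i=-\kappa_iX_i$ and $(r^2)_i=-2X_i$. At the maximum, $X_i(\kappa_i/s+4n/r^2)=0$ for all $i$. If all $X_i$ vanish, then $\omega=1$. Otherwise the tangential part of $X$ is a principal direction $e_j$, with $\kappa_j=-4n\omega/r$. By \eqref{ev1}, \eqref{ev2} and \eqref{neg},
\begin{align*}
0\le\cL\Psi&\le-\cR+\Big(1+\frac1{2n}\Big)f^j\kappa_j^2+\frac{4n\cT}{r^2}+\mu f^2\\
&\le-\frac{8\omega^2\cT}{r^2}+\frac{4n\cT}{r^2}+\mu f^2 .
\end{align*}
Hence $8\omega^2\le4n+\mu f^2r^2$.
\end{proof}

\subsection{Upper and lower bounds for \texorpdfstring{$f$}{f}}

The second part of the next lemma is a Lorentzian form of the estimate of Huisken--Ilmanen \cite{HI}.

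\begin{lemma}\label{speed}
The minimum of $fs$ is nondecreasing in $t$, and its maximum is nonincreasing. If $\omega\le K$ on $[0,1]$, then $1/(fr)\le\max\{4K,t^{-1/2}\}$ on $(0,1]$.
\end{lemma}

\begin{proof}
By \eqref{ev2}, $s$ and $1/f$ solve the same linear equation. This gives the first assertion. Next, \eqref{ev1} gives $\cL r\ge(\cT-2fs)/r$. So at a spatial maximum of $Q=1/(fr)$,
\[
f^2Q_t\le Q\Big(\frac{2f\omega}r-\frac{\cT}{r^2}\Big),\qquad\text{and hence}\qquad Q_t\le2KQ^2-Q^3 .
\]
The right side is at most $-Q^3/2$ when $Q\ge4K$.
\end{proof}

The upper bound for $f$ can be localized to the past of a hyperplane.

\begin{lemma}\label{local}
Suppose that $K^{-1}\le r\le K$ and $\omega\le K$ on $[0,1]$. Let $e\in\H^n$, $0<a\le a_0$ and $\zeta=a+\langle X,e\rangle$. There are $m$ and $C$, depending only on $n,k,K,a_0$, such that
\[
f\zeta^m\le C\Big(1+\sup_{M_0\cap\{\zeta>0\}}f\Big)\qquad\text{on }M_t\cap\{\zeta>0\},\quad 0\le t\le1 .
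\]
The supremum is read as zero if the set is empty.
\end{lemma}

\begin{proof}
The set $M_t\cap\{\zeta\ge0\}$ lies over a ball about $e$ of controlled radius. On it, $w=-\langle\nu,e\rangle$ satisfies $1\le w\le w_0$ with $w_0$ controlled. Let
\[
b=3w_0^2-1,\qquad m=b^2+1,\qquad \Psi=\log f+b\log w+m\log\zeta .
\]
Write $p_i=(\log w)_i$, $q_i=(\log\zeta)_i$ and $|p|^2=\sum f^ip_i^2$. Since $w_i=-\kappa_i\langle e_i,e\rangle$, we have $|p|^2\le(1-w_0^{-2})\cR$. Also $\cL w=-\cR w$ and $\cL\zeta=2fw$. At a maximum of $\Psi$ with $t>0$ we have $(\log f)_i=-bp_i-mq_i$, and so
\[
0\le\cL\Psi=-(b-1)\cR+b|p|^2-|bp+mq|^2+m|q|^2+\frac{2mfw}\zeta .
\]
Maximizing over $q$ gives $m|q|^2-|bp+mq|^2\le b^2|p|^2/(m-1)=|p|^2$. Moreover $(b+1)|p|^2\le(b-2)\cR$. Thus $\cR\le2mfw/\zeta$, and \eqref{R} gives $f\zeta\le C$.
\end{proof}

\subsection{\texorpdfstring{$C^2$}{C2} estimates}

\begin{proposition}\label{C2}
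Suppose that $K^{-1}\le r\le K$, $K^{-1}\le f\le K$ and $\omega\le K$ on $[0,T]$, where $T\le1$. Then $\kappa_1\le C(n,k,K)/t$. Consequently, all derivatives of $u$ on $\H^n\times[T/2,T]$ are bounded in terms of $n,k,K,T$ and their order.
\end{proposition}

\begin{proof}
Put $N=4n+4$ and $\delta=1/(4N)$. Constants depend only on $n,k,K$.

\textbf{Step 1: an approximate normal.} By Theorem \ref{holder}, $\nabla u$ is uniformly H\"older continuous in space. By \eqref{scalar}, $u_t$ is bounded. By interpolation, $\nabla u$ is also H\"older continuous in time. Let $V$ be the gradient of a mollification of $u(\cdot,0)$ by a radial kernel on $\H^n$, and define
\[
\bar\nu(X)=\frac{z+V(z)}{\sqrt{1-|V(z)|^2}},\qquad X=rz .
\]
This field is equivariant under the lattice. We can choose the kernel and a time $T_0>0$, depending only on $n,k,K$, such that
\[
0\le w:=-\langle\nu,\bar\nu\rangle-1\le\delta^2\qquad\text{for }t\le T_0 .
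\]
The derivatives of $\bar\nu$ are then bounded. It suffices to prove the estimate for $t\le T_0$, since later times are reached by translating $t$.

The tangential part of $\bar\nu$ has squared length $(1+w)^2-1\le3\delta^2$. So \eqref{ev1} and \eqref{ev2}, together with $f\le K\cT$, give
\begin{equation}\label{w}
\begin{gathered}
w_i^2\le6\delta^2\kappa_i^2+C,\\
\cL w\le-\cR+C\sum f^i|\kappa_i|+C\cT\le-\tfrac12\cR+C_1\cT .
\end{gathered}
\end{equation}

\textbf{Step 2: the test function.} Consider
\[
\Psi=\log(t\kappa_1)+Nw-NC_1r^2 .
\]
At a maximum point we may, as usual, replace $\kappa_1$ by $h^1_1$. By concavity and the Codazzi equation,
\[
-f^{pq,lm}h_{pq1}h_{lm1}\ge2\sum_{\kappa_i<\kappa_1}\frac{f^i-f^1}{\kappa_1-\kappa_i}h_{11i}^2 .
\]
We split the indices in the manner of Chou--Wang \cite{CW} and Sheng--Urbas--Wang \cite{SUW}. Let $J$ be the set of $i$ with $|\kappa_i|\le\kappa_1/2$ and $f^i\ge4f^1$. For $i\in J$ we have $2(f^i-f^1)/(\kappa_1-\kappa_i)\ge f^i/\kappa_1$. So \eqref{ev3} and \eqref{R} give
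\[
\cL\log h^1_1\le(2n-1)\cR+\sum_{i\notin J}f^i\frac{h_{11i}^2}{\kappa_1^2}.
\]
For $i\notin J$ we have $f^i\le4\cR/\kappa_1^2$. At the maximum, $h_{11i}/\kappa_1=-Nw_i+NC_1(r^2)_i$. Hence, by \eqref{w},
\[
\sum_{i\notin J}f^i\frac{h_{11i}^2}{\kappa_1^2}\le12N^2\delta^2\cR+\frac{C\cR}{\kappa_1^2}\le\cR+\frac{C\cR}{\kappa_1^2}.
\]
Adding these inequalities and using \eqref{ev1}, we obtain
\begin{align*}
0\le\cL\Psi&\le\frac{f^2}t+\Big(2n-\frac N2+\frac C{\kappa_1^2}\Big)\cR+NC_1\cT-NC_1(2\cT-4fs)\\
&\le\frac Ct-\Big(2-\frac C{\kappa_1^2}\Big)\cR .
\end{align*}
Since $\cR\ge\kappa_1/(nK)$, this bounds $t\kappa_1$.

As $\sigma_1>0$ and $f\ge1/K$, the curvatures stay in a compact subset of $\Gamma_k$ for $t\ge T/4$. So \eqref{scalar} is uniformly parabolic and concave there. The higher estimates follow from the Evans--Krylov and Schauder theories \cite{Kry}.
\end{proof}

\section{Longtime existence of the entire solution}\label{sec:exist}

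Let $M_0$ be as in Theorem \ref{main}, and put $u_0=\log r_0$, $r_-=\inf r_0$ and $r_+=\sup r_0$. By (A1) and (A2), $|\nabla u_0|\le\beta$ for some $\beta\in(0,1)$. Let $B_R$ be the ball of radius $R$ about a fixed point $o\in\H^n$.

\subsection{Approximate problem}

\begin{lemma}\label{glue}
For large $j$ there are a torsion-free cocompact lattice $G_j$ and a smooth $G_j$-invariant function $u_0^j=\log r_0^j$ with $k$-convex graph, such that:
\begin{enumerate}
\item $u_0^j=u_0$ on $B_j$, $r_-\le r_0^j\le3r_+$ and $|\nabla u_0^j|\le\beta$;
\item for all $\eta,R'>0$ there is $R$ such that, for large $j$ and all $z\notin G_jB_R$, the oscillation of $u_0^j$ on $B_{R'}(z)$ is at most $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing function $\psi$ equal to $\log(r_-/2)$ on $[0,1]$ and to $\log(2r_+)$ on $[2,\infty)$. Put $u_1(z)=\psi(d(o,z)/j)$. Its first and second derivatives are $O(1/j)$. So for large $j$ its graph is strictly convex and $|\nabla u_1|\le\beta$.

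We glue $u_0$ to $u_1$ by a regularized maximum. Let $\chi$ be smooth and convex, with $\chi(x)=\max\{x,0\}$ for $|x|\ge1$ and $\chi''>0$ on $(-1,1)$. Put $\chi_\varepsilon(x)=\varepsilon\chi(x/\varepsilon)$ and $u=u_0+\chi_\varepsilon(u_1-u_0)$. With $\theta=\chi_\varepsilon'\in[0,1]$ and $q=du_1-du_0$ we have
\[
du=p_\theta:=(1-\theta)du_0+\theta du_1,\qquad \nabla^2u=Q_\theta+\chi_\varepsilon''\,q\otimes q,
\]
where $Q_\theta=(1-\theta)\nabla^2u_0+\theta\nabla^2u_1$. Let $g_\theta=g-p_\theta\otimes p_\theta$.

We claim that for each $z\in\overline{B_{2j}}$ and $\theta\in[0,1]$ there is $\lambda\ge0$ such that $g_\theta+Q_\theta+\lambda q\otimes q$ lies in $\Gamma_k$ with respect to $g_\theta$. If $\theta\in\{0,1\}$ or $q=0$, then $\lambda=0$ will do. If $q\ne0$, then $g_\theta|_{\ker q}$ does not depend on $\theta$. So $(g_\theta+Q_\theta)|_{\ker q}\in\Gamma_{k-1}$ by convexity of this cone, and the claim follows from \eqref{rank1}.

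By compactness, a single $\lambda_0$ works for all $(z,\theta)$, and $\lambda=0$ works for $\theta\notin[\theta_0,1-\theta_0]$ with some $\theta_0>0$. For small $\varepsilon<1/j$ we have $\chi_\varepsilon''\ge\lambda_0$ wherever $\theta\in[\theta_0,1-\theta_0]$. Then the graph of $u$ is $k$-convex.

The function $u$ equals $u_0$ on $B_j$ and is constant outside $B_{2j}$. Cocompact lattices exist \cite{Bor} and are residually finite. So we can choose $G_j$ such that the translates of $B_{3j}$ are disjoint. Let $u_0^j$ be the $G_j$-invariant function which equals $u$ on $B_{3j}$ and is constant outside $G_jB_{2j}$. Property (1) is clear. Property (2) holds because $|\nabla u_1|=O(1/j)$ and, by (A1), the oscillation of $u_0$ on $B_{R'}(z)$ tends to zero as $z\to\infty$.
\end{proof}

Equation \eqref{scalar} on the closed manifold $\H^n/G_j$ has a smooth solution $u^j=\log r^j$ with initial value $u_0^j$ on a maximal time interval. On any bounded time interval, \eqref{C0} and Lemmas \ref{tilt} and \ref{speed} give the hypotheses of Proposition \ref{C2}, with constants depending on $j$. Hence $u^j$ exists for all time.

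\subsection{Uniform estimates}

By \eqref{C0} and Lemmas \ref{tilt} and \ref{speed}, we have, uniformly in $j$,
\begin{equation}\label{early}
r_-\le e^{\gamma t}r^j\le3r_+\ \ (t\ge0),\qquad \omega\le C,\quad f\ge c\sqrt t\ \ (0<t\le1).
\end{equation}
The initial values of $f$ are not uniformly bounded. The next lemma shows that the flow forgets this at once.

\begin{lemma}\label{instant}
For each $t_0\in(0,1]$ there is $C(t_0)$ such that $f\le C(t_0)$ on $M^j_{t_0}$ for all large $j$.
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1/2)$ with $\eta+(1+\eta)e^{-\gamma t_0}\le1-\eta$. Then choose $R'$ with $2\eta r_-^2\cosh R'>9r_+^2$; in particular $r_-\cosh R'\ge3r_+$. By Lemma \ref{glue} there is $R$ such that, for large $j$ and $z\notin G_jB_R$,
\[
r_0^j\le(1+\eta)\rho\quad\text{on }B_{R'}(z),\qquad\text{where }\rho=\inf_{B_{R'}(z)}r_0^j .
\]

Suppose first that $z\notin G_jB_R$, and let $\zeta=\rho+\langle X,z\rangle$. At the point of $M_0^j$ over $y$ we have $\zeta=\rho-r_0^j(y)\cosh d(y,z)\le0$. Consider the hyperboloids
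\[
\mathcal H_t=\eta\rho z+(1+\eta)\rho e^{-\gamma t}\,\H^n ,
\]
which move by \eqref{flow}. The point $P=\eta\rho z+(1+\eta)\rho y$ of $\mathcal H_0$ lies over the geodesic segment from $z$ to $y$, and
\[
-\langle P,P\rangle\ge(1+\eta)^2\rho^2+2\eta\rho^2\cosh d(y,z).
\]
Treating the cases $d(y,z)<R'$ and $d(y,z)\ge R'$ separately, we see that $\mathcal H_0$ lies in the future of $M_0^j$. Lemma \ref{comp} gives
\[
r^j(z,t_0)\le\eta\rho+(1+\eta)\rho e^{-\gamma t_0}\le(1-\eta)\rho .
\]
So $\zeta\ge\eta r_-$ at the point of $M^j_{t_0}$ over $z$. Since $M_0^j\cap\{\zeta>0\}$ is empty, Lemma \ref{local} bounds $f$ at this point.

If $z\in B_R$, we apply Lemma \ref{local} with $e=o$ and $a=3r_+\cosh R+1$. Then $\zeta\ge1$ over $B_R$. For large $j$, the set $M_0^j\cap\{\zeta>0\}$ is a fixed bounded part of $M_0$. So $f$ is bounded at these points as well.
\end{proof}

By \eqref{early} and Lemmas \ref{instant} and \ref{speed}, $fs$ lies between two positive constants for all $t\ge t_0$. In particular $fr\le C(t_0)$, so Lemma \ref{tilt} bounds $\omega$ for all $t\ge t_0$. For each $t_1\ge t_0$, the rescaled solution $e^{\gamma t_1}M^j_{t_1+t}$, $0\le t\le1$, therefore satisfies the hypotheses of Proposition \ref{C2}, with $K$ independent of $t_1$ and of large $j$. Thus all derivatives of $u^j$ are uniformly bounded on $\H^n\times[2t_0,\infty)$.

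\subsection{Convergence to an entire solution}

A subsequence of $u^j$ converges locally smoothly on $\H^n\times(0,\infty)$ to a function $u$. Since $f$ and $\omega$ keep their bounds, the graphs of $u$ are spacelike and $k$-convex, and $u$ solves \eqref{scalar}. By \eqref{scalar} and \eqref{early}, $|u_t^j|\le C/\sqrt t$ for $t\le1$. Hence $|u(\cdot,t)-u_0|\le C\sqrt t$. This proves part (1) of Theorem \ref{main}. We have also shown that $\tilde u=u+\gamma t$ satisfies
\begin{equation}\label{uniform}
\sup_{t\ge1}\|\tilde u(\cdot,t)\|_{C^m(\H^n)}<\infty\quad\text{for every }m,\qquad \sup_{t\ge1}\omega<\infty .
\end{equation}

\section{Convergence to the self-shrinker}\label{sec:conv}

Write $\tilde r=e^{\tilde u}$, and let $r_\infty=e^{u_\infty}$ be the radial function of $S_\varphi$. By Lemma \ref{radial}, $r_\infty$ and $r_0$ have the same boundary values. The rescaled flow is
\[
\tilde u_t=\mathcal P[\tilde u]:=\gamma-\frac{W^2}{f(I+g_{\tilde u}^{-1}\nabla^2\tilde u)} ,
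\]
and self-shrinkers are its stationary solutions.

\begin{lemma}\label{bdry}
As $z\to z_0\in\mathbb S^{n-1}$, $\tilde r(z,t)\to r_0(z_0)$ uniformly in $t\ge0$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon<r_-$, and choose a neighborhood $O$ of $z_0$ in $\overline{\H}{}^n$ on which $|r_0-r_0(z_0)|<\varepsilon$. By Theorem \ref{LWY} and Lemma \ref{radial} there is a self-shrinker whose radial function $r'$ satisfies
\[
r'\ge r'(z_0)=r_0(z_0)+\varepsilon,\qquad r'(-z_0)>r_+ .
\]
Let $A$ be a hyperbolic translation along the geodesic from $z_0$ to $-z_0$. If the translation length is large, then $A$ maps $\overline{\H}{}^n\setminus O$ into the set $\{r'>r_+\}$. So $r'\circ A\ge r_0$ everywhere. The graph of $r'\circ A$ is again a self-shrinker, and Lemma \ref{comp} gives $\tilde r(\cdot,t)\le r'\circ A$ for all $t$. The right side tends to $r_0(z_0)+\varepsilon$ at $z_0$. The lower bound is obtained in the same way, from a self-shrinker with $r'\le r'(z_0)=r_0(z_0)-\varepsilon$ and $r'(-z_0)<r_-$.
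\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (2) and (3)]
Let $\varepsilon>0$. By Lemma \ref{bdry} there is $R$ such that $|\tilde u-u_\infty|\le\varepsilon$ outside $B_R$ for all $t$. The linearization $\mathcal P'$ of $\mathcal P$ at $u_\infty$ is elliptic on $\overline{B_R}$ and has no term of order zero. Let $\psi\ge0$ solve $\mathcal P'\psi=-2$ in $B_R$ with $\psi=0$ on $\partial B_R$. For small $\delta>0$, the graphs of $u_\infty\pm\delta\psi$ over $\overline{B_R}$ are spacelike and strictly convex, and
\[
\mathcal P[u_\infty+\delta\psi]\le-\delta,\qquad \mathcal P[u_\infty-\delta\psi]\ge\delta .
\]
Let $b=\sup|u_0-u_\infty|$. Since $\mathcal P$ is unchanged by adding constants, the maximum principle on $B_R$, applied first for $t\le b/\delta$ and then for $t\ge b/\delta$, gives
\[
|\tilde u-u_\infty|\le\varepsilon+\delta\psi+\max\{b-\delta t,0\}.
\]
Let $t\to\infty$, then $\delta\to0$, and then $\varepsilon\to0$. We find that $\tilde u(\cdot,t)\to u_\infty$ uniformly on $\H^n$. By \eqref{uniform} and interpolation, the convergence holds in every $C^m(\H^n)$. This proves (2).

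The function $u_\infty$ inherits the bounds \eqref{uniform} and is continuous on $\overline{\H}{}^n$. By interpolation on unit balls, $\nabla u_\infty$ and $\nabla^2u_\infty$ tend to zero at infinity. So the principal curvatures of $S_\varphi$ are close to $1/r_\infty$ outside a compact set. As $S_\varphi$ is strictly convex, they lie between two positive constants everywhere. Now (3) follows from (2).
\end{proof}

\section{A counterexample}\label{sec:counter}

We prove Theorem \ref{counter}. Loss of regularity for speeds which stay positive when a radius of curvature vanishes was found in Euclidean space by Andrews--McCoy--Zheng \cite{AMZ}, and our example follows the same principle.

Let $v$ be the support function of a strictly convex hypersurface. Its principal radii are the eigenvalues of $\Lambda_v=\nabla^2v-vg$. Conversely, a function $v$ on $\H^n$ which is bounded between negative constants and has $\Lambda_v>0$ is the support function of an entire spacelike strictly convex hypersurface; see \cite[Appendix B]{LWY2}. The flow \eqref{quot} reads
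\begin{equation}\label{dual}
v_t=F(\Lambda_v),\qquad F=\Big(\frac{\sigma_{n-l}}{\sigma_{n-k}}\Big)^{\frac1{k-l}} .
\end{equation}
This equation is parabolic for $\Lambda_v\in\Gamma_{n-l}$. Since $l\ge1$, this cone contains every nonnegative matrix of rank at least $n-1$.

We use the Klein model, with coordinates $\xi=(\xi_1,\xi')$ in the unit ball and $o=0$. There $\Lambda_v$ is a positive multiple of the Euclidean Hessian of $u^*=v\sqrt{1-|\xi|^2}$. Let $u_0^*$ be a regularized maximum, as in Lemma \ref{glue} with small $\varepsilon$, of the convex functions
\[
-\sqrt{1-|\xi'|^2}-\tfrac12\qquad\text{and}\qquad-2\sqrt{1-|\xi|^2}.
\]
It equals the first function near $0$ and the second near the unit sphere. Its Hessian is nonnegative and has rank at least $n-1$. The corresponding function $v_0$ is negative and equals $-2$ outside a compact set.

Let $d$ be the signed distance to the hyperplane $\{\xi_1=0\}$. Near $o$, the function $v_0$ differs from $-\cosh d$ by a linear function on $\R^{n,1}$, which does not affect $\Lambda$. So $\Lambda_{v_0}$ has the eigenvalue $0$ in the direction $e_1=\nabla d$ and the eigenvalue $1/\cosh d$ in all orthogonal directions. Hence $F(\Lambda_{v_0})=c/\cosh d$ near $o$, where $c=F(0,1,\dots,1)>0$.

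By the standard short-time theory on manifolds of bounded geometry, \eqref{dual} has solutions $v^\varepsilon$ with initial values $v_0-\varepsilon$, for small $\varepsilon\ge0$, on a common interval $[0,T_1]$. They have uniformly bounded derivatives, are bounded between negative constants, and depend continuously on $\varepsilon$. At infinity they tend, with all derivatives, to the spatially constant solution. At $o$ and $t=0$,
\[
\partial_t\Lambda_{v^0}(e_1,e_1)=c\,\Big(\frac{\partial^2}{\partial d^2}-1\Big)\frac1{\cosh d}\bigg|_{d=0}=-2c<0 .
\]
So, after decreasing $T_1$, we have $\Lambda_{v^\varepsilon}(e_1,e_1)<0$ at $(o,T_1)$ for all small $\varepsilon$.

Fix such an $\varepsilon>0$. At $t=0$ we have $\Lambda_{v^\varepsilon}\ge\varepsilon g$, and near infinity $\Lambda_{v^\varepsilon}$ stays uniformly positive. So there is a first time $T\in(0,T_1)$ at which $\Lambda_{v^\varepsilon}$ has a zero eigenvalue, and this happens at a point of $\H^n$. For $t<T$, the function $v^\varepsilon$ defines a smooth entire strictly convex solution of \eqref{quot}, whose initial hypersurface is a hyperboloid outside a compact set. It is the only solution inside the light cone, by the proof of Lemma \ref{comp}. As $t\to T$, one of its principal radii tends to zero. This proves Theorem \ref{counter}. \qed

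\begin{thebibliography}{99}

\bibitem{ACFM} B. Andrews, X. Chen, H. Fang and J. McCoy, Expansion of co-compact convex spacelike hypersurfaces in Minkowski space by their curvature, \emph{Indiana Univ. Math. J.} 64 (2015).

\bibitem{ALM} B. Andrews, M. Langford and J. McCoy, Non-collapsing in fully non-linear curvature flows, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013).

\bibitem{AMZ} B. Andrews, J. McCoy and Y. Zheng, Contracting convex hypersurfaces by curvature, \emph{Calc. Var. Partial Differential Equations} 47 (2013).

\bibitem{Bar} R. Bartnik, Existence of maximal surfaces in asymptotically flat spacetimes, \emph{Comm. Math. Phys.} 94 (1984).

\bibitem{Bay} P. Bayard, Dirichlet problem for space-like hypersurfaces with prescribed scalar curvature in $\R^{n,1}$, \emph{Calc. Var. Partial Differential Equations} 18 (2003).

\bibitem{Bor} A. Borel, Compact Clifford--Klein forms of symmetric spaces, \emph{Topology} 2 (1963).

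\bibitem{Caf} L. Caffarelli, Some regularity properties of solutions of Monge Amp\`ere equation, \emph{Comm. Pure Appl. Math.} 44 (1991).

\bibitem{CD} B. Choi and P. Daskalopoulos, Evolution of noncompact hypersurfaces by inverse mean curvature, \emph{Duke Math. J.} 170 (2021).

\bibitem{CW} K.-S. Chou and X.-J. Wang, A variational theory of the Hessian equation, \emph{Comm. Pure Appl. Math.} 54 (2001).

\bibitem{DH} P. Daskalopoulos and G. Huisken, Inverse mean curvature evolution of entire graphs, arXiv:1709.06665.

\bibitem{G90} C. Gerhardt, Flow of nonconvex hypersurfaces into spheres, \emph{J. Differential Geom.} 32 (1990).

\bibitem{G08} C. Gerhardt, The inverse mean curvature flow in cosmological spacetimes, \emph{Adv. Theor. Math. Phys.} 12 (2008).

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

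\bibitem{GRW} P. Guan, C. Ren and Z. Wang, Global $C^2$-estimates for convex solutions of curvature equations, \emph{Comm. Pure Appl. Math.} 68 (2015).

\bibitem{HI} G. Huisken and T. Ilmanen, Higher regularity of the inverse mean curvature flow, \emph{J. Differential Geom.} 80 (2008).

\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990).

\bibitem{Kor} N. Korevaar, Convex solutions to nonlinear elliptic and parabolic boundary value problems, \emph{Indiana Univ. Math. J.} 32 (1983).

\bibitem{Kry} N. V. Krylov, \emph{Nonlinear Elliptic and Parabolic Equations of the Second Order}, Reidel, 1987.

\bibitem{LWY1} D. Li, Z. Wang and S. Yin, Inverse Hessian curvature flow in Minkowski space I: Cocompact hypersurfaces, arXiv:2606.14082.

\bibitem{LWY2} D. Li, Z. Wang and S. Yin, Inverse Hessian curvature flow in Minkowski space II: The Dirichlet problem at infinity, arXiv:2608.20037.

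\bibitem{SUW} W. Sheng, J. Urbas and X.-J. Wang, Interior curvature bounds for a class of curvature equations, \emph{Duke Math. J.} 123 (2004).

\bibitem{U90} J. Urbas, On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures, \emph{Math. Z.} 205 (1990).

\bibitem{U00} J. Urbas, An interior curvature bound for hypersurfaces of prescribed $k$-th mean curvature, \emph{J. Reine Angew. Math.} 519 (2000).

\bibitem{U03} J. Urbas, The Dirichlet problem for the prescribed scalar curvature equation in Minkowski space, \emph{Calc. Var. Partial Differential Equations} 18 (2003).

\bibitem{Wang} X.-J. Wang, The $k$-Hessian equation, in \emph{Geometric Analysis and PDEs}, Lecture Notes in Math. 1977, Springer, 2009.

\bibitem{WX1} Z. Wang and L. Xiao, Entire convex curvature flow in Minkowski space, arXiv:2205.06849.

\bibitem{WX2} Z. Wang and L. Xiao, Entire $\sigma_k$ curvature flow in Minkowski space, arXiv:2207.04552.

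\bibitem{Yan} J. Yan, Global curvature estimates for $\sigma_k$ curvature equations with $k\ge n/2$, arXiv:2608.25665.

\bibitem{Yang} F. Yang, Global curvature estimates for $k$-convex hypersurfaces, arXiv:2609.15858.

\end{thebibliography}

\end{document}
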